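\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}

\title[A short proof of non radial type II blow up]{A short proof of non radial type II blow up for the energy supercritical heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation
$$
\pa_tu=\Delta u+|u|^{p-1}u
$$
in an arbitrary smooth bounded domain of $\R^d$, $d\geq 11$, with zero boundary values and an odd exponent $p$ above the Joseph--Lundgren exponent. Collot proved that each of the type II rates of Herrero and Vel\'azquez is attained by a solution that concentrates the ground state, and he described its Sobolev norms. We give a short self-contained proof of this theorem. The construction consists of one weighted $L^2$ estimate for a time independent operator, three explicit barriers, and Brouwer's theorem. It needs no modulation, no spherical harmonics, no high order energy and no kernel estimates for the linearized flow. In addition, the blow-up point and the scale are prescribed exactly, the solution is nonnegative, and the non degeneracy condition of the original statement is removed.
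\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The semilinear heat equation}

Let $\Omega\subset\R^d$ be a smooth bounded domain. This paper is about the problem
\begin{equation}\label{NLH}
(NLH)\qquad\left\{\begin{array}{l}\pa_tu=\Delta u+|u|^{p-1}u\quad\text{in }\Omega,\\ u=0\ \text{ on }\pa\Omega,\qquad u(0)=u_0.\end{array}\right.
\end{equation}
A nonnegative datum $u_0\in C_c^\infty(\Omega)$ generates a unique nonnegative solution, which is of class $C^{1,2}$ up to $t=0$ and up to the boundary. It can be continued as long as it stays bounded, and it depends continuously on $u_0$ in $L^\infty$, see \cite{QS}. We set
$$
m:=\frac2{p-1},\qquad s_c:=\frac d2-m .
$$
On the whole space the map $u\mapsto\mu^mu(\mu^2t,\mu x)$ preserves the equation and the $\dot H^{s_c}$ norm. In the energy supercritical range $s_c>1$, two positive radial steady states play a role. One is the singular solution
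$$
U(x):=c_\infty|x|^{-m},\qquad c_\infty^{p-1}:=m(d-2-m).
$$
The other is the ground state $Q$, the smooth radial solution of $\Delta Q+Q^p=0$ with $Q(0)=1$.

\subsection{Type II blow-up for (NLH)}

Blow-up at time $T$ is of type I if the quantity $(T-t)^{\frac1{p-1}}\|u(t)\|_{L^\infty}$ stays bounded, and of type II otherwise. For radial solutions with $s_c>1$, the threshold is the exponent of Joseph and Lundgren \cite{JL}, which is infinite for $d\leq10$ and equals
$$
p_{JL}:=1+\frac4{d-4-2\sqrt{d-1}}\qquad\text{for }d\geq11 .
$$
Below it, Matano and Merle \cite{MM} excluded radial type II blow-up in a ball. Above it, Herrero and Vel\'azquez \cite{HV} found radial type II solutions with a discrete family of rates. Their construction was written up and developed by Mizoguchi \cite{Mi1,Mi2} and refined by Mukai and Seki \cite{MS}. These proofs linearize at $U$ and rest on pointwise estimates of the linearized semigroup in self-similar variables.

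Collot \cite{Co} obtained the same rates in any domain, without symmetry. He follows the method of \cite{MRR}: a high order approximate solution is built on the generalized kernel of $-\Delta-pQ^{p-1}$, its parameters are modulated, and the remainder is measured in a high order Sobolev norm. Collot, Merle and Rapha\"el \cite{CMR} later introduced a lighter framework, in cylindrical symmetry. It uses Gaussian energy estimates and a time dependent eigenbasis of the linearization at the concentrated ground state. For non radial type II mechanisms of a different geometry, obtained by gluing, see \cite{dPMWZ} and its references.

\subsection{Related constructions for other problems}

Vel\'azquez \cite{Ve} carried out the analogue of \cite{HV} for mean curvature flow near the Simons cone, see also \cite{GS}. Huang \cite{Hu} extended it to a class of cones without symmetry, and Biernat and Seki \cite{BS} treated the harmonic map heat flow. In these works the maximum principle controls the core of the singularity. For singularities modeled on \emph{smooth} self-similar solutions, Stolarski \cite{St} combined weighted $L^2$ estimates, interior regularity and barriers in a Wa\.zewski box argument, see also \cite{LZ}. Stolarski and Su \cite{SS} point out that both the inner barriers and the $L^2$ methods in \cite{Ve} are made possible by the slow convergence of the smooth steady state to the singular one. The same feature is exploited here.

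\subsection{Statement of the result}

For $p>p_{JL}$ define
$$
\triangle:=(d-2)^2-4pc_\infty^{p-1}>0,\qquad\gamma:=\frac{d-2-\sqrt\triangle}2,\qquad\alpha:=\gamma-m .
$$

\begin{theorem}[Type II blow-up in an arbitrary domain]\label{thm}
Let $d\geq11$ and let $p>p_{JL}$ be an odd integer. Let $\Omega\subset\R^d$ be a smooth bounded domain, let $x_0\in\Omega$, and let $\chi\in C_c^\infty(\Omega;[0,1])$ be equal to $1$ near $x_0$. Let $\ell\in\mathbb N$ with $2\ell>\alpha$. Then for every small enough $T>0$ there is a nonnegative $u_0\in C_c^\infty(\Omega)$ such that the solution of \eqref{NLH} blows up at time $T$, at $x_0$ only, and
$$
u(t,x)=\frac{\chi(x)}{\lambda(t)^m}\,Q\Big(\frac{x-x_0}{\lambda(t)}\Big)+v(t,x),\qquad\lambda(t)=(T-t)^{\frac\ell\alpha},
$$
with the following properties as $t\to T$.

\noindent\emph{(i) Rate:}
$$
\|u(t)\|_{L^\infty}=(T-t)^{-\frac{2\ell}{\alpha(p-1)}}(1+o(1)).
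$$
\emph{(ii) Convergence above scaling:} $\lambda^{s-s_c}\|v(t)\|_{H^s(\Omega)}\to0$ for every $s>s_c$. The renormalized remainder $\tilde v:=\lambda^mv(t,x_0+\lambda\,\cdot)$ satisfies
$$
\|\tilde v\|_{L^\infty}+\|\tilde v\|_{\dot H^s(\lambda^{-1}(\Omega-x_0))}\to0\qquad\text{for every }s>s_c .
$$
\emph{(iii) Subcritical norms:} $\limsup_{t\to T}\|u(t)\|_{H^s(\Omega)}<+\infty$ for $0\leq s<s_c$.

\noindent\emph{(iv) Critical norm:} for a constant $c(d,p)>0$,
$$
\|u(t)\|_{H^{s_c}(\Omega)}=c(d,p)\sqrt\ell\,\sqrt{|\log(T-t)|}\,(1+o(1)).
$$
\end{theorem}

\noindent\emph{Comments on Theorem \ref{thm}}

\smallskip
\noindent\emph{1. Relation to the original statement.} Theorem \ref{thm} contains \cite[Theorem 1.1]{Co}. There, the blow-up point is only close to $x_0$, the exponent $s$ in (ii) is at most a large number $s_+$, and an arithmetic non degeneracy condition is assumed. If $\chi$ is not radial, then our $u_0$ is not radial, even when $\Omega$ is a ball centered at $x_0$.

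\smallskip
\noindent\emph{2. The norm in (ii).} In \cite{Co} the norm of $\tilde v$ on the expanding domain is denoted by $H^s$, while the renormalized norms estimated in the proof are homogeneous. The statement has to be read in the homogeneous sense, because $\|\tilde v\|_{L^2}\to0$ is impossible for any solution with this scale satisfying (iii). Indeed, take $x_0=0$ and suppose that $\|v\|_{L^2}=o(\lambda^{s_c})$. As $s_c>\alpha$ and $\ell\geq2$, \eqref{Q1} gives $u=\chi U+o(T-t)$ in $L^2_{loc}(\Omega\setminus\{0\})$, and then $u\to\chi U$ in $L^p_{loc}$ by (iii). Averaging the equation over $(t,T)$ shows that $\chi U$ is a steady state away from $0$, against the strong maximum principle. On each fixed ball, the full $H^s$ norm of $\tilde v$ does tend to zero by (ii).

\smallskip
\noindent\emph{3. What is borrowed and what is simpler.} The profile, the division into three zones, the comparison with steady states and the topological selection of the datum go back to \cite{HV,Ve}. Two-term outer barriers like ours appear in \cite{Ve,GS}, and the passage from a weighted $L^2$ bound to pointwise bounds is in the spirit of \cite{St}. Our contribution is to close the argument with these elementary tools alone, and without symmetry. The whole nonlinear term, core included, is a small forcing in the energy estimate for the linearization at $U$. This removes the semigroup estimates of \cite{HV,Mi1,MS} and the eigenbasis of \cite{CMR}; of the spectrum we only use that it is discrete. One explicit barrier then gives convergence to $Q$ at a polynomial rate, with prescribed scale and center. This removes the modulation and the refined profile of \cite{Co}, and it allows all Sobolev norms to be computed after the construction.

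\smallskip
\noindent\emph{4. Scope.} That $p$ is an integer is used only to bound the higher derivatives of $u$ in \eqref{deriv}. The construction, (i) and the uniform convergence of $\tilde v$ are proved for every real $p>p_{JL}$. On the other hand we rely on the maximum principle, whereas the method of \cite{Co} was designed to apply to systems and dispersive equations as well.

\subsection{Notations}

\noindent\underline{Numerology.} The condition $p>p_{JL}$ reads $d-4-2m>2\sqrt{d-1}$, and
$$
\triangle=(d-4-2m)^2-4(d-1)=(d-6-2m)^2-8(m+2).
$$
Hence $0<\sqrt\triangle<d-6-2m$, which gives $\alpha>2$. We let $g:=\min(1,\sqrt\triangle/4)$, so that
\begin{equation}\label{g}
\gamma+g+1<\frac d2 .
\end{equation}

\noindent\underline{Variables and spaces.} We assume $x_0=0$ and $T<1$, and write
$$
r=|x|,\qquad\theta=T-t,\qquad\lambda=\theta^{\frac\ell\alpha},\qquad\tau=-\log\theta,\qquad y=\frac x{\sqrt\theta}.
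$$
We set $f_\lambda:=\lambda^{-m}f(\cdot/\lambda)$. The scalar product and norm of $L^2_\rho:=L^2(\R^d,e^{-|y|^2/4}dy)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and $H^1_\rho$ has the norm $\|f\|_1^2:=\|f\|^2+\|\nabla f\|^2$. The linearized operators at $U$, in the variables $x$ and $y$ respectively, are
$$
H:=-\Delta-pU^{p-1},\qquad\mathcal L:=-\Delta+\tfrac12y\cdot\nabla-pU^{p-1}.
$$
On a domain, $\|f\|_{\dot H^s}$ is $\|\nabla^sf\|_{L^2}$ if $s$ is an integer, and the Gagliardo seminorm of $\nabla^{\lfloor s\rfloor}f$ otherwise. The full norm is $\|f\|_{H^s}^2=\|f\|_{\dot H^s}^2+\sum_{0\leq k<s}\|\nabla^kf\|^2_{L^2}$.

\smallskip
\noindent\underline{Constants.} We fix
$$
0<\kappa\leq\frac g2\Big(\frac\ell\alpha-\frac12\Big),\qquad\nu:=\ell-\frac\gamma2+\kappa,\qquad\eta:=\frac\kappa d,
$$
in such a way that $\nu$ is not an eigenvalue of $\mathcal L$. This is possible by Lemma \ref{lem:L}. Then
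\begin{equation}\label{scales}
\Big(\frac\lambda r\Big)^g\leq\theta^{2\kappa}|y|^{-g},\qquad\lambda\leq\theta^\kappa\,\theta^{\frac12+\eta}.
\end{equation}
Except in Subsection \ref{sub:end}, the constants in $\lesssim$ and $O(\cdot)$ depend only on $d,p,\ell,\Omega,\chi$ and on choices made in terms of these. In particular they are independent of $T$, which is taken small last.

\subsection{Strategy of the proof}

\emph{(i) The profile.} At infinity, $Q=U-ar^{-\gamma}+\dots$ with $a>0$. The equation $\pa_t\Phi+H\Phi=0$ has an explicit solution $\Phi=a\theta^\ell r^{-\gamma}+\dots$. Thus $Q_\lambda$ matches $U-\Phi$ for $\lambda\ll r\ll\sqrt\theta$, precisely because $\lambda^\alpha=\theta^\ell$.

\smallskip
\noindent\emph{(ii) From an $L^2$ bound to pointwise bounds.} Suppose that $w=u-(U-\Phi)$ is smaller than $\Phi$ by a factor $\theta^\kappa$ in $L^2_\rho$. Interior regularity makes $w$ pointwise small for $\theta^\eta\leq|y|\leq R$. One barrier carries this information out to $\pa\Omega$, and two barriers carry it in to the origin. The barriers are radial, but the solution need not be.

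\smallskip
\noindent\emph{(iii) From pointwise bounds to the $L^2$ bound.} By these bounds and Hardy's inequality, the nonlinear term has relative size $\theta^{2\kappa}$ in the dual of $H^1_\rho$. So only finitely many modes of $\mathcal L$ can violate the $L^2_\rho$ bound. Brouwer's theorem selects their initial values. The modes that would move the blow-up point or the blow-up time need no separate treatment.

\smallskip
Section \ref{sec:pre} states the classical facts we need on $Q$ and $\mathcal L$. Section \ref{sec:profile} defines the profile and the initial data. In Section \ref{sec:main} we state the main proposition and deduce the theorem, and in Section \ref{sec:proof} we prove the proposition. The appendices prove the facts of Section \ref{sec:pre}. Beyond that we only use textbook results: the Cauchy theory recalled above, the maximum principle and parabolic regularity \cite{Lie}, basic Sobolev and spectral theory, and Brouwer's theorem.

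\section{Preliminaries on $Q$ and $\mathcal L$}\label{sec:pre}

\subsection{The ground state}

The following properties are known \cite{JL,GNW,Li}. A proof is in Appendix \ref{app:Q}.

\begin{lemma}[Tail of the ground state]\label{lem:Q}
One has $0<Q\leq1$ and $|\nabla^kQ|\leq C_k(1+r)^{-m-k}$ for all $k$. There is $a>0$ such that, for $\lambda=\theta^{\ell/\alpha}$ and all $r>0$,
\begin{gather}
0<U-Q_\lambda<a\theta^\ell r^{-\gamma},\qquad|U-Q_\lambda-a\theta^\ell r^{-\gamma}|\lesssim\theta^\ell r^{-\gamma}(\lambda/r)^g,\label{Q1}\\
0<\pa_tQ_\lambda<a\ell\theta^{\ell-1}r^{-\gamma},\qquad Q_{\lambda/2}-Q_\lambda\gtrsim\theta^\ell r^{-\gamma}\mathbf 1_{r\geq\lambda}.\label{Q2}
\end{gather}
\end{lemma}

\subsection{Linear estimates}

Since $\gamma(d-2-\gamma)=pc_\infty^{p-1}$, one has for $r>0$
\begin{equation}\label{Hpower}
Hr^{2j-\gamma}=-2j(2j+\sqrt\triangle)\,r^{2j-2-\gamma}.
\end{equation}
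The next two lemmas are proved in Appendix \ref{app:lin}.

\begin{lemma}[Spectral splitting]\label{lem:L}
For $f\in H^1_\rho$ one has $\|f/|y|\|\lesssim\|f\|_1$. The operator $\mathcal L$, with form domain $H^1_\rho$, is self-adjoint on $L^2_\rho$, bounded below, and has compact resolvent. Suppose that $\nu$ is not an eigenvalue. Let $E$ be the finite dimensional span of the eigenfunctions with eigenvalue less than $\nu$, and write $f=f_-+f_+$ with $f_-\in E$ and $f_+\perp E$. Then for some $c>0$ and all $f\in H^1_\rho$, in the sense of forms,
\begin{equation}\label{gap}
\langle(\mathcal L-\nu)f,f_+\rangle\geq c\|f_+\|_1^2,\qquad\langle(\mathcal L-\nu)f,f_-\rangle\leq-c\|f_-\|_1^2 .
\end{equation}
\end{lemma}

\begin{lemma}[Local boundedness]\label{lem:loc}
Let $t\geq0$, $h>0$, $t_0=\max(0,t-h^2)$ and $B=B(x,h)$. Let $w\in C^{1,2}([t_0,t]\times\overline B)$ satisfy $|\pa_tw-\Delta w|\leq Mh^{-2}|w|+S$ with constants $M,S\geq0$. Set $I=\|w(0)\|_{L^\infty(B)}$ if $t_0=0$, and $I=0$ otherwise. Then
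$$
|w(t,x)|\leq C(d,M)\Big(h^{-\frac d2}\sup_{t_0\leq t'\leq t}\|w(t')\|_{L^2(B)}+h^2S+I\Big).
$$
\end{lemma}

\section{The approximate blow-up profile}\label{sec:profile}

\subsection{Construction}

Define
$$
\Phi:=\sum_{j=0}^\ell a_j\theta^{\ell-j}r^{2j-\gamma},\qquad a_0:=a,\qquad a_{j+1}:=-\frac{(\ell-j)\,a_j}{(2j+2)(2j+2+\sqrt\triangle)},
$$
and $\Psi:=\Phi-a\theta^\ell r^{-\gamma}$. By \eqref{Hpower}, $\pa_t\Phi+H\Phi=0$ for $r>0$. Moreover
\begin{equation}\label{Phi}
|\Phi|\lesssim r^{-\gamma}(\theta+r^2)^\ell,\qquad|\Psi|\lesssim r^{2-\gamma}(\theta+r^2)^{\ell-1}.
\end{equation}
The bounds \eqref{Q1} and \eqref{scales} give the matching estimate
\begin{equation}\label{match}
|(Q_\lambda-\Psi)-(U-\Phi)|\lesssim\theta^\ell r^{-\gamma}(\lambda/r)^g\leq\theta^{\nu+\kappa}|y|^{-\gamma-g}.
\end{equation}
To a solution $u$ of \eqref{NLH} we associate the remainder and its renormalization
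\begin{equation}\label{defw}
w:=u-U+\Phi,\qquad\e(\tau,y):=\theta^{-\nu}(\chi w)(t,\sqrt\theta\,y),
\end{equation}
where $\chi w$ is extended by zero outside $\Omega$.

\subsection{The initial data}

The space $C_c^\infty(\R^d\setminus\{0\})$ is dense in $L^2_\rho$. By approximating a basis of $E$, we fix a linear map $J:E\to C_c^\infty(\R^d\setminus\{0\})$ with $\|Jb-b\|\leq\frac14\|b\|$. Let $\lambda_0:=T^{\ell/\alpha}$ and $\tau_0:=-\log T$. Let $\zeta$ be a smooth function with values in $[0,1]$, supported in $\{\lambda_0\leq r\leq2T^{1/4}\}$ and equal to $1$ on $\{2\lambda_0\leq r\leq T^{1/4}\}$. Our data are
\begin{equation}\label{data}
u_0:=\chi Q_{\lambda_0}-\zeta\,\Psi(0,\cdot)+T^\nu(Jb)\Big(\frac\cdot{\sqrt T}\Big),\qquad b\in\mathcal B:=\{b\in E:\ \|b\|\leq2\}.
\end{equation}

\begin{lemma}[Initial bounds]\label{lem:data}
For $T$ small and all $b\in\mathcal B$, one has $u_0\in C_c^\infty(\Omega)$ and
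\begin{gather}
0\leq u_0\leq2U,\qquad|u_0-U|\lesssim r^{-\gamma}(T+r^2)^\ell\qquad\text{on }\overline\Omega,\label{d1}\\
|\e(\tau_0)-Jb|\lesssim T^\kappa|y|^{-\gamma-g}\qquad\text{for }|y|\leq T^{-\frac14},\label{d2}\\
\|\e(\tau_0)-b\|<1.\label{d3}
\end{gather}
\end{lemma}

\begin{proof}
The last term of \eqref{data} is supported where $r$ is comparable to $\sqrt T$, and is $O(T^{\ell+\kappa}r^{-\gamma})$. So it obeys the bound \eqref{Phi} for $\Psi(0,\cdot)$. The last two terms of \eqref{data} are supported in $\{\lambda_0\leq r\leq2T^{1/4}\}$, where $\chi=1$ and $Q_{\lambda_0}\gtrsim U$. As $2<\alpha<2\ell$, their ratio to $U$ is
$$
O\big(T^{\ell-1}r^{2-\alpha}+r^{2\ell-\alpha}\big)=O\big(\lambda_0^2/T+T^{\frac{2\ell-\alpha}4}\big),
$$
which tends to $0$ with $T$. This gives $0\leq u_0\leq2U$. The second bound in \eqref{d1} follows from \eqref{Q1}, \eqref{Phi} and $(1-\chi)U\lesssim r^{2\ell-\gamma}$.

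For $t=0$ and $r\leq T^{1/4}$ we have
$$
T^\nu(\e-Jb)=(Q_{\lambda_0}-\Psi)-(U-\Phi)+(1-\zeta)\Psi .
$$
The last term vanishes unless $r\leq2\lambda_0$, and there $|\Psi|\lesssim T^\ell r^{-\gamma}\lesssim T^\ell r^{-\gamma}(\lambda_0/r)^g$. Thus \eqref{d2} follows from \eqref{match}. For $|y|\geq T^{-1/4}$ we have $Jb=0$ and $|\e(\tau_0)|\lesssim T^{-\kappa}|y|^{2\ell-\gamma}$ by \eqref{d1} and \eqref{Phi}, so this region contributes an exponentially small amount in $L^2_\rho$. With \eqref{g} we obtain $\|\e(\tau_0)-Jb\|\lesssim T^\kappa$. Since $\|Jb-b\|\leq\frac12$, \eqref{d3} follows.
\end{proof}

\section{Main proposition and proof of Theorem \ref{thm}}\label{sec:main}

\subsection{Trapped solutions and the main proposition}

Let $\beta:=2\ell-\gamma$. By \eqref{Phi} and \eqref{d1} there is a constant $K$, independent of $T$ and $b$, such that
\begin{equation}\label{K}
|\Phi|\leq(K-1)r^\beta\ \text{ for }r\geq\sqrt\theta,\qquad|u_0-U|\leq Kr^\beta\ \text{ on }\overline\Omega\cap\{r\geq\sqrt T\}.
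\end{equation}
We set $A:=3+2Kc_\infty^{-1}(\operatorname{diam}\Omega)^{2\ell-\alpha}$.

\begin{definition}\label{def}
Let $0\leq t_1<T$. A solution with datum \eqref{data} is trapped on $[0,t_1]$ if it exists on this interval and satisfies there
$$
u\leq AU,\qquad\|\e_+\|\leq1,\qquad\|\e_-\|\leq1 .
$$
\end{definition}

\begin{proposition}[A solution trapped up to time $T$]\label{prop}
Let $p>p_{JL}$ be real. There is $\delta>0$ with the following property. For every small enough $T$, there is $b\in\mathcal B$ such that the solution with datum \eqref{data} is trapped on $[0,t_1]$ for all $t_1<T$. On $[0,T)\times\Omega$ it satisfies
\begin{equation}\label{final}
0\leq u\lesssim(\lambda+r)^{-m},\qquad|u-Q_\lambda|\lesssim r^{-\gamma}(\lambda+r)^{\alpha+\delta}.
\end{equation}
\end{proposition}

Section \ref{sec:proof} contains the proof.

\subsection{Proof of Theorem \ref{thm} from Proposition \ref{prop}}\label{sub:end}

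In this subsection constants may also depend on $T$ and on the order of the norms, but not on $t$ or $\lambda$. All the Sobolev estimates come from the next lemma.

\begin{lemma}[From pointwise bounds to Sobolev bounds]\label{lem:sob}
Let $0<\lambda<1$, and let $\omega(\mu)$ be one of the functions $1$, $\mu^\delta$, $(\lambda/\mu)^\alpha$. Suppose that $f\in C^\infty(\overline\Omega)$ satisfies
$$
|\nabla^kf|\leq C_k(\lambda+r)^{-m-k}\ \text{ for all }k\geq0,\qquad|f|\lesssim r^{-\gamma}(\lambda+r)^\alpha\omega(\lambda+r).
$$
Then for $s\geq0$, summing over $\mu=2^j\lambda$ with $j\geq0$ and $\mu\leq1+2\operatorname{diam}\Omega$,
$$
\|f\|_{H^s(\Omega)}\lesssim\sum_\mu\mu^{s_c-s}\,\omega(\mu)^{\frac12}.
$$
\end{lemma}

\begin{proof}
A dyadic partition of unity gives $f=\sum_\mu f^{(\mu)}$, where $f^{(\lambda)}$ is supported in $\{r\leq2\lambda\}$ and the other $f^{(\mu)}$ in $\{\mu/2\leq r\leq2\mu\}$. As $\gamma<d/2$, the assumptions yield $\|f^{(\mu)}\|_{L^2(\Omega)}\lesssim\mu^{s_c}\omega(\mu)$ and $\|f^{(\mu)}\|_{H^k(\Omega)}\lesssim\mu^{s_c-k}$. Interpolate with an integer $k>2s$, use $\omega(\mu)\lesssim1$, and sum.
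\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $u$ be given by Proposition \ref{prop}, let $v=u-\chi Q_\lambda$, and let $T/2\leq t<T$.

\smallskip
\noindent\textbf{step 1} Derivatives. Let $x\in\overline\Omega$ and $h=c(\lambda(t)+|x|)$, where $c\leq\frac12$ is a constant so small that $h^2\leq T/2$ always holds. Since $\lambda$ decreases in time, \eqref{final} gives $u\lesssim h^{-m}$ on $[t-h^2,t]\times(B(x,h)\cap\Omega)$. Thus $h^mu(t+h^2\cdot,x+h\,\cdot)$ is a uniformly bounded solution at unit scale. The ball $B(x,h)$ meets $\pa\Omega$ only if $h\gtrsim1$. The nonlinearity is a polynomial, so interior and boundary parabolic regularity bound all derivatives of the rescaled solution. With Lemma \ref{lem:Q} and \eqref{final} we get
\begin{equation}\label{deriv}
|\nabla^ku|+|\nabla^kv|\leq C_k(\lambda+r)^{-m-k},\qquad|v|\lesssim r^{-\gamma}(\lambda+r)^{\alpha+\delta}.
\end{equation}
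For $k\leq1$ this holds for real $p$ as well.

\smallskip
\noindent\textbf{step 2} Proof of (i). Let $0<\epsilon<1$. For $r\geq\epsilon\lambda$, \eqref{deriv} gives
$$
\lambda^m|v|\leq C_\epsilon\lambda^m(\lambda+r)^{\delta-m}\leq C'_\epsilon\lambda^{\min(m,\delta)}.
$$
Since $|\nabla v|\lesssim\lambda^{-m-1}$, it follows that $\limsup_{t\to T}\lambda^m\|v\|_{L^\infty}\lesssim\epsilon$. Hence $\|\tilde v\|_{L^\infty}\to0$. As $\|\chi Q_\lambda\|_{L^\infty}=\lambda^{-m}$, this proves (i). In particular $u$ blows up at time $T$, and only at the origin by \eqref{final}.

\smallskip
\noindent\textbf{step 3} Proof of (ii) and (iii). Lemma \ref{lem:sob} with $f=u$ and $\omega=1$ gives (iii). With $f=v$ and $\omega=\mu^\delta$ it gives $\|v\|_{H^{s_c}(\Omega)}\lesssim1$ and, for $s>s_c$,
$$
\lambda^{s-s_c}\|v\|_{H^s(\Omega)}\lesssim\sum_{j\geq0}2^{-j(s-s_c)}\min(1,2^j\lambda)^{\frac\delta2}\longrightarrow0 .
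$$
By scaling, $\|\tilde v\|_{\dot H^s(\lambda^{-1}\Omega)}=\lambda^{s-s_c}\|v\|_{\dot H^s(\Omega)}$, and (ii) is proved.

\smallskip
\noindent\textbf{step 4} Proof of (iv). Let $G:=\chi U$, so that $G-G_\lambda=(\chi-\chi(\cdot/\lambda))U$ is smooth. The function
$$
\chi Q_\lambda-(G-G_\lambda)=\chi(Q_\lambda-U)+\chi(\cdot/\lambda)U
$$
is $O(\lambda^\alpha r^{-\gamma})$ by \eqref{Q1}, and the expression on the left obeys the derivative bounds of Lemma \ref{lem:sob}. That lemma with $\omega=(\lambda/\mu)^\alpha$ shows that it is bounded in $H^{s_c}(\Omega)$. By step 3,
\begin{equation}\label{crit}
\|u\|_{H^{s_c}(\Omega)}=\|G-G_\lambda\|_{H^{s_c}(\Omega)}+O(1).
\end{equation}
For small $\lambda$, $G-G_\lambda$ is supported in the fixed compact set $\operatorname{supp}\chi\subset\Omega$. Its norms of order less than $s_c$ are bounded, by Lemma \ref{lem:sob} with $\omega=1$. Therefore its squared $H^{s_c}(\Omega)$ norm differs by $O(1)$ from its squared $\dot H^{s_c}(\R^d)$ norm. Write $\widehat G(\xi)=|\xi|^{m-d}\sigma(\xi)$. Then $\widehat{G_\lambda}(\xi)=|\xi|^{m-d}\sigma(\lambda\xi)$, and
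$$
\|G-G_\lambda\|^2_{H^{s_c}(\Omega)}=C(d,p)\int_{\R^d}|\sigma(\xi)-\sigma(\lambda\xi)|^2\frac{d\xi}{|\xi|^d}+O(1).
$$
Since $G\in L^1$, we have $\sigma=O(|\xi|^{d-m})$. Since $0<m<d$, we have $\widehat U=\sigma_\infty|\xi|^{m-d}$ with $\sigma_\infty=\sigma_\infty(d,p)>0$. All derivatives of high order of $U-G$ are integrable, so $\sigma=\sigma_\infty+O(|\xi|^{-1})$ at infinity. Splitting the integral at $|\xi|=1$ and $|\xi|=1/\lambda$ shows that it equals $\sigma_\infty^2|\mathbb S^{d-1}||\log\lambda|+O(1)$. As $|\log\lambda|=\frac\ell\alpha|\log(T-t)|$, (iv) follows from \eqref{crit}.
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{sec:proof}

\subsection{Equation of the remainder}

Let $N(z):=(U+z)^p-U^p-pU^{p-1}z$. For $r>0$ the function $w$ of \eqref{defw} solves
\begin{equation}\label{eqw}
\pa_tw+Hw=N(u-U),
\end{equation}
which can also be written, wherever $\Phi\leq U$, as
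\begin{equation}\label{eqw2}
\pa_tw-\Delta w=u^p-(U-\Phi)^p+N(-\Phi).
\end{equation}
We need a single nonlinear estimate. Suppose that at some point $0\leq U+z\leq AU$ and $|z|\lesssim r^{-\gamma}(\theta+r^2)^\ell$. Then $|N(z)|\lesssim U^{p-2}z^2$, and the ratio $|z|/U$ is both bounded and $O\big((\lambda/r)^\alpha(1+|y|)^{2\ell}\big)$. As $g<\alpha$, \eqref{scales} gives
\begin{equation}\label{N}
|N(z)|\lesssim r^{-2}|z|\Big(\frac{|z|}U\Big)^{\frac g\alpha}\lesssim\theta^{\nu+\kappa-1}|y|^{-\gamma-g-2}(1+|y|)^{4\ell}.
\end{equation}

\subsection{Pointwise bounds}

\begin{lemma}[Pointwise control of trapped solutions]\label{lem:point}
For $T$ small, a solution that is trapped on $[0,t_1]$ satisfies on $[0,t_1]\times\Omega$
\begin{equation}\label{point}
\begin{gathered}
u\leq(A-1)U,\qquad u\lesssim\lambda^{-m},\\
|u-Q_\lambda|\lesssim\theta^{\ell+2\eta}r^{-\gamma}+r^{2-\gamma}(\theta+r^2)^{\ell-1}.
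\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Fix $R\geq1$ with
\begin{equation}\label{R}
R^2\geq2|\beta(\beta+d-2)|+|(\beta-2)(\beta+d-4)|+2p(Ac_\infty)^{p-1}.
\end{equation}
We treat three zones in turn. In the first two, $r\geq\lambda$ by \eqref{scales}, so the bound $u\lesssim\lambda^{-m}$ follows from $u\leq AU$.

\smallskip
\noindent\textbf{step 1} The self-similar zone $\theta^\eta\leq|y|\leq R$. Fix $(t,x)$ in this zone. We apply Lemma \ref{lem:loc} to $w$ with $h=\frac12\theta^{\frac12+\eta}$. At the points $(t',x')$ of the cylinder we have
$$
\theta\leq T-t'\leq2\theta,\qquad h\leq|x'|\leq(R+1)\sqrt\theta\leq T^{\frac14},\qquad\chi(x')=1 .
$$
There $|\Phi|/U\lesssim(\lambda/h)^\alpha$, which is at most $\frac12$ for $T$ small by \eqref{scales}. Hence
$$
|u^p-(U-\Phi)^p|\leq p(AU)^{p-1}|w|\lesssim h^{-2}|w|,
$$
and by \eqref{eqw2} we may take $M\lesssim1$ and $S=\sup|N(-\Phi)|$. The Gaussian weight is bounded below on $\{|y|\leq R+1\}$. So the bound $\|\e\|\leq2$, \eqref{N} and \eqref{d2} give respectively
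\begin{gather*}
h^{-\frac d2}\|w(t')\|_{L^2(B)}\lesssim\theta^{\nu-\frac{\eta d}2},\\
h^2S\lesssim\theta^{\nu+\kappa-\eta(\gamma+g)},\qquad I\lesssim\theta^\nu+\theta^{\nu+\kappa-\eta(\gamma+g)} .
\end{gather*}
By \eqref{g}, all three quantities are $O(\theta^{\nu-\eta d/2})$, and so is the matching error \eqref{match}. Now $\nu-\frac{\eta d}2=\ell-\frac\gamma2+\frac{\eta d}2$ and $r\leq R\sqrt\theta$. Therefore
\begin{equation}\label{mid}
|w|+|u-Q_\lambda+\Psi|\lesssim\theta^{\ell+2\eta}r^{-\gamma}\qquad\text{for }\theta^\eta\leq|y|\leq R .
\end{equation}
In particular $|w|\lesssim\theta^{2\eta}U$, so $u=U-\Phi+w\leq2U$. With \eqref{Phi}, this proves \eqref{point} in this zone.

\smallskip
\noindent\textbf{step 2} The outer zone $|y|\geq R$. The function $u-U$ solves $(\pa_t-\Delta-W)(u-U)=0$ with a potential $0\leq W\leq p(Ac_\infty)^{p-1}r^{-2}$. Let
$$
Z_{\rm out}:=2r^\beta-R^2\theta r^{\beta-2}.
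$$
Here $R^2\theta\leq r^2$, so $r^\beta\leq Z_{\rm out}\leq2r^\beta$. Moreover $\pa_tZ_{\rm out}=R^2r^{\beta-2}\geq(\Delta+W)Z_{\rm out}$ by \eqref{R}.

On the parabolic boundary of the zone we have $|u-U|\leq Kr^\beta$. At $t=0$ and on $\pa\Omega$ this is \eqref{K}, because $u=u_0$ there. On $\{|y|=R\}$ it follows from $u-U=w-\Phi$ and \eqref{K}, since $|w|\leq r^\beta$ for $T$ small by \eqref{mid}. The maximum principle yields
$$
|u-U|\leq KZ_{\rm out}\leq2Kr^\beta\leq(A-3)U .
$$
As $0<U-Q_\lambda<ar^\beta$ by \eqref{Q1}, \eqref{point} holds in this zone.

\smallskip
\noindent\textbf{step 3} The inner zone $|y|\leq\theta^\eta$. On its parabolic boundary,
\begin{equation}\label{bdry}
|u-Q_\lambda|\lesssim\theta^{\ell+2\eta}r^{-\gamma}\mathbf 1_{r\geq\lambda}.
\end{equation}
Indeed $|\Psi|\lesssim\theta^{\ell+2\eta}r^{-\gamma}$ in this zone by \eqref{Phi}. So on $\{|y|=\theta^\eta\}$ the bound follows from \eqref{mid}, and at $t=0$ it follows from $u_0-Q_{\lambda_0}=-\zeta\Psi$.

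By \eqref{bdry} and \eqref{Q2}, $u\leq Q_{\lambda/2}$ on the parabolic boundary when $T$ is small. At each time $Q_{\lambda/2}=(Q_\lambda)_{1/2}$ is a steady state, and it increases with $t$ by \eqref{Q2}. So it is a supersolution of the nonlinear equation, and in the whole zone
$$
u\leq Q_{\lambda/2}\leq\min(U,2^m\lambda^{-m}).
$$
Both $u$ and $Q_\lambda$ now lie between $0$ and $U$. Hence, for a bounded potential $W$ with $0\leq W\leq pU^{p-1}$,
$$
|(\pa_t-\Delta-W)(u-Q_\lambda)|=\pa_tQ_\lambda\leq a\ell\theta^{\ell-1}r^{-\gamma}.
$$
Let
$$
Z_{\rm in}:=2\theta^{\ell+2\eta}r^{-\gamma}-\theta^{\ell-1}r^{2-\gamma}.
$$
It lies between $\theta^{\ell+2\eta}r^{-\gamma}$ and $2\theta^{\ell+2\eta}r^{-\gamma}$. By \eqref{Hpower}, for $T$ small,
\begin{align*}
(\pa_t-\Delta-W)Z_{\rm in}&\geq(\pa_t+H)Z_{\rm in}\\
&\geq\big(4+2\sqrt\triangle-2(\ell+2\eta)\theta^{2\eta}\big)\theta^{\ell-1}r^{-\gamma}\geq\theta^{\ell-1}r^{-\gamma}.
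\end{align*}
For a large constant $C$, the functions $CZ_{\rm in}\pm(u-Q_\lambda)$ are thus supersolutions of $\pa_t-\Delta-W$ for $r>0$. They are nonnegative on the parabolic boundary by \eqref{bdry}, and they tend to $+\infty$ as $r\to0$, uniformly on $[0,t_1]$. By the maximum principle $|u-Q_\lambda|\leq CZ_{\rm in}$, which completes the proof of \eqref{point}.
\end{proof}

\subsection{The energy estimate}

\begin{lemma}[Monotonicity of the two components]\label{lem:energy}
For $T$ small, a solution that is trapped on $[0,t_1]$ satisfies, at every time of this interval,
$$
\frac d{d\tau}\|\e_+\|^2<0\ \text{ if }\|\e_+\|=1,\qquad\frac d{d\tau}\|\e_-\|^2>0\ \text{ if }\|\e_-\|=1 .
$$
\end{lemma}

\begin{proof}
The terms of $\e$ coming from $U$ and $\Phi$ are explicit, and their worst singularity is $|y|^{-\gamma}$. So by \eqref{g}, $\e$ is continuous in $H^1_\rho$ and $C^1$ in $L^2_\rho$, as long as $u$ exists and $t<T$. By \eqref{eqw}, for $y\neq0$,
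\begin{equation}\label{eqe}
\pa_\tau\e+(\mathcal L-\nu)\e=F:=\theta^{1-\nu}\big[\chi N(u-U)+w\Delta_x\chi-2\operatorname{div}_x(w\nabla_x\chi)\big].
\end{equation}
We claim that
\begin{equation}\label{F}
|\langle F,f\rangle|\lesssim\theta^\kappa\|f\|_1\qquad\text{for }f\in H^1_\rho .
\end{equation}
By \eqref{point} and \eqref{Q1}, $|u-U|\lesssim r^{-\gamma}(\theta+r^2)^\ell$, so \eqref{N} applies to $z=u-U$ in all of $\Omega$. The first term of $F$ therefore contributes at most a constant times
$$
\theta^\kappa\,\big\||y|^{-\gamma-g-1}(1+|y|)^{4\ell}\big\|\,\big\|f/|y|\big\|\lesssim\theta^\kappa\|f\|_1,
$$
by \eqref{g} and Lemma \ref{lem:L}. On the support of $\nabla\chi$ we have $|w|\lesssim1$ and $|y|\gtrsim\theta^{-1/2}$. After one integration by parts, the other two terms contribute $O(e^{-c'/\theta})\|f\|_1$ for some $c'>0$. This proves \eqref{F}.

As $C_c^\infty(\R^d\setminus\{0\})$ is dense in $H^1_\rho$, we may test \eqref{eqe} against $\e_\pm$. From \eqref{gap}, \eqref{F} and Young's inequality,
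$$
\frac d{d\tau}\|\e_+\|^2\leq-c\|\e_+\|^2+CT^{2\kappa},\qquad\frac d{d\tau}\|\e_-\|^2\geq c\|\e_-\|^2-CT^{2\kappa}.
$$
It remains to take $CT^{2\kappa}<c$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Fix $T$ so small that Lemmas \ref{lem:data}, \ref{lem:point} and \ref{lem:energy} hold. Suppose that no $b\in\mathcal B$ gives a solution that is trapped on $[0,t_1]$ for all $t_1<T$.

\smallskip
\noindent\textbf{step 1} The exit time. We show that for each $b$ there is $t^*=t^*(b)\in[0,T)$ such that the solution exists beyond $t^*$ and
\begin{equation}\label{exit}
\|\e_-\|<1\ \text{ for }0\leq t<t^*,\qquad\|\e_-\|>1\ \text{ for }t>t^*\text{ close to }t^* .
\end{equation}
Initially $u_0\leq2U$ and $\|\e_+\|<1$, by \eqref{d1} and \eqref{d3}. If $\|\e_-(\tau_0)\|>1$, take $t^*=0$. Otherwise let $t^*<T$ be the supremum of the times $t_1$ such that $u$ is trapped on $[0,t_1]$. The bound $u\lesssim\lambda^{-m}$ shows that $u$ exists beyond $t^*$, and by continuity it is trapped on $[0,t^*]$. On this interval $u\leq(A-1)U$ by Lemma \ref{lem:point}, and $\|\e_+\|$ cannot reach $1$ by Lemma \ref{lem:energy}. The first two conditions of Definition \ref{def} thus persist a little after $t^*$, which forces $\|\e_-\|=1$ at $t^*$. Lemma \ref{lem:energy} now gives \eqref{exit}.

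\smallskip
\noindent\textbf{step 2} The topological argument. By \eqref{exit} and the continuous dependence on the datum, $t^*$ is a continuous function of $b$. So is the map
$$
\Gamma:\mathcal B\to\pa\mathcal B,\qquad\Gamma(b):=-\frac{2\e_-}{\|\e_-\|}\Big|_{t=t^*(b)} .
$$
By Brouwer's theorem it has a fixed point $b$, and $\|b\|=2$. From \eqref{d3}, $\|\e_-(\tau_0)-b\|<1$. Hence $\|\e_-(\tau_0)\|>1$, so that $t^*(b)=0$, and also $\langle\e_-(\tau_0),b\rangle>0$. This gives $\langle\Gamma(b),b\rangle<0$, which contradicts $\Gamma(b)=b$.

\smallskip
\noindent\textbf{step 3} The final bounds. Some solution is therefore trapped on $[0,t_1]$ for all $t_1<T$, and it satisfies \eqref{point} on $[0,T)\times\Omega$. Since $\theta=\lambda^{\alpha/\ell}$ and $\alpha/\ell<2$, we have $\theta+r^2\lesssim(\lambda+r)^{\alpha/\ell}$. So \eqref{point} implies \eqref{final} with $\delta=\min(2\eta\alpha/\ell,\,2-\alpha/\ell)$.
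\end{proof}

\appendix

\section{Properties of the ground state}\label{app:Q}

\begin{proof}[Proof of Lemma \ref{lem:Q}]
Write $Q=(1-\phi(s))U$ with $s=\log r$, and let $\alpha':=\alpha+\sqrt\triangle$. Then $\alpha+\alpha'=d-2-2m$ and $\alpha\alpha'=(p-1)c_\infty^{p-1}$. We have $(\phi,\phi')\to(1,0)$ as $s\to-\infty$. While $Q>0$, its equation takes the two equivalent forms
\begin{align}
\phi''+(\alpha+\alpha')\phi'&=c_\infty^{p-1}\big[(1-\phi)^p-(1-\phi)\big],\label{ode1}\\
(\pa_s+\alpha')(\pa_s+\alpha)\phi&=P(\phi):=c_\infty^{p-1}\big[(1-\phi)^p-1+p\phi\big].\label{ode2}
\end{align}
Consider the maximal interval $(-\infty,s_1)$ on which $0<\phi<1$. There the right hand side of \eqref{ode1} is negative, and $P(\phi)>0$ by convexity. Integrating from $-\infty$ gives
\begin{equation}\label{ode3}
\phi'<0,\qquad\phi'+\alpha\phi=\int_{-\infty}^se^{-\alpha'(s-s')}P(\phi(s'))\,ds'>0 .
\end{equation}
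So $\phi$ decreases while $e^{\alpha s}\phi$ increases, and $s_1=+\infty$. The limit of $\phi$ at $+\infty$ is $0$, since otherwise \eqref{ode1} would make $\phi'$ tend to a negative constant. By \eqref{ode3}, $\phi'\to0$ too.

As $P(\phi)=O(\phi^2)$, linearized stability for \eqref{ode2} gives $\phi=O(e^{-\alpha''s})$ for every $\alpha''<\alpha$. Since $\alpha+g<\min(2\alpha,\alpha')$, \eqref{ode3} then gives $(e^{\alpha s}\phi)'=O(e^{-gs})$. Thus $r^\gamma(U-Q)=c_\infty e^{\alpha s}\phi$ increases to a finite limit $a>0$, with an error $O(r^{-g})$ for all $r>0$. Rescaling, with $\lambda^\alpha=\theta^\ell$, gives \eqref{Q1}.

Next, $\Lambda Q:=mQ+rQ'=-U\phi'$ lies in $(0,\alpha ar^{-\gamma})$ by \eqref{ode3}. As $\pa_tQ_\lambda=\frac\ell{\alpha\theta}(\Lambda Q)_\lambda$, the first bound of \eqref{Q2} follows. The positivity of $\Lambda Q$ gives $Q_{1/2}>Q$, and $r^\gamma(Q_{1/2}-Q)\to a(1-2^{-\alpha})$ at infinity. This proves the second bound. Finally $Q\leq Q(0)=1$ because $(r^{d-1}Q')'<0$, and the derivative bounds follow from $Q\lesssim(1+r)^{-m}$ by rescaled elliptic estimates.
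\end{proof}

\section{Proof of the linear estimates}\label{app:lin}

\begin{proof}[Proof of Lemma \ref{lem:L}]
For $f\in C_c^\infty(\R^d\setminus\{0\})$, expand $\|\nabla f+\frac{d-2}2\frac y{|y|^2}f\|^2\geq0$ and integrate the cross term by parts. This gives Hardy's inequality
$$
\frac{(d-2)^2}4\big\|f/|y|\big\|^2\leq\|\nabla f\|^2+\frac{d-2}4\|f\|^2,
$$
which extends to $H^1_\rho$ by density, as $d\geq3$. The form of $\mathcal L$ is thus continuous on $H^1_\rho$, and
\begin{equation}\label{gard}
\langle\mathcal Lf,f\rangle=\|\nabla f\|^2-pc_\infty^{p-1}\big\|f/|y|\big\|^2\geq\frac\triangle{(d-2)^2}\|\nabla f\|^2-\frac{d-2}4\|f\|^2 .
\end{equation}
So the form is closed and bounded below. The embedding $H^1_\rho\subset L^2_\rho$ is compact, as one sees by expanding in Hermite polynomials, and hence the resolvent is compact. The spaces $E$ and $E^\perp$ are orthogonal for the form, and the spectral theorem gives \eqref{gap} with $\|\cdot\|$ in place of $\|\cdot\|_1$. On $E$ these two norms are equivalent. On $E^\perp$ one adds a small multiple of \eqref{gard}.
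\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:loc}]
For either sign, the function
$$
z(t',\cdot):=\max\big(0,\ \pm e^{-M(t'-t_0)/h^2}w(t',\cdot)-S(t'-t_0)-I\big)
$$
is a weak subsolution of the heat equation, and $0\leq z\leq|w|$. If $t_0=0$, it vanishes at $t'=0$ and we extend it by zero to negative times. The mean value inequality for nonnegative subsolutions \cite[Chapter VI]{Lie} states that
$$
z(t,x)^2\leq C(d)\,h^{-d-2}\int_{t-h^2}^t\int_Bz^2 ,
$$
and the lemma follows.
\end{proof}

\end{document}
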